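\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{How Many Permutations Does It Take to Be Balanced?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations of order $n$ is \emph{$k$-balanced} if all patterns of order $k$ have the same total number of occurrences in its members. Beniamini, Lavee and Linial showed that for $k\ge4$ one permutation is never enough. We prove that a number independent of $n$ is. For an absolute constant $C$, every $k\ge 4$, all large $n$ and all $N\ge C^kk!$, a $k$-balanced family of size $N$ exists if and only if the obvious divisibility conditions hold. Conversely, every such family has at least $\lfloor k/2\rfloor!$ members. The existence result follows from a Waring-type theorem: every admissible vector of pattern counts near the mean is attained exactly by a family of $C^kk!$ permutations. For this stronger statement the bound $(k!)^{1+o(1)}$ is optimal.
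\end{abstract}

\section{Introduction}

Any $k$ entries of a permutation $\pi\in\Sy_n$ stand in the same relative order as exactly one $\tau\in\Sy_k$, their \emph{pattern}. Let $\#\tau(\pi)$ be the number of $k$-sets of entries with pattern $\tau$. We call a family $\pi_1,\dots,\pi_N\in\Sy_n$, with repetitions allowed, \emph{$k$-balanced} if
\begin{equation}\label{eq:balanced}
\frac1N\sum_{i=1}^N\#\tau(\pi_i)=\frac{1}{k!}\binom nk\qquad\text{for every }\tau\in\Sy_k .
\end{equation}
The average $k$-profile of such a family is exactly that of the whole symmetric group.

\paragraph{Designs and pattern counts.}
The basic question about any kind of design is whether its divisibility conditions are sufficient. For block designs this was settled by Keevash \cite{Kee14}, with a second proof in \cite{GKLO23}. Following Cooper and Petrarca \cite{CP08}, Beniamini, Lavee and Linial \cite{BLL23} studied the case $N=1$ of \eqref{eq:balanced} as an analogue for permutations. They found that divisibility suffices for $k\le3$, while for $k\ge4$ every permutation violates \eqref{eq:balanced} by $\Omega(n^{k-1})$. Schein \cite{Sch26} recently proved that this order of error is attained for every $k$.

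Exact balance beyond $k=3$ therefore requires several permutations. The $k$-wise uniform families of Kuperberg, Lovett and Peled \cite{KLP17} are $k$-balanced and have size $n^{O(k)}$. We know of no earlier bound that is independent of $n$. On path-connected spaces, exact designs can be found by topological arguments \cite{SZ84,BRV13,Kan15}, but in a discrete setting such arguments give only approximate solutions.

\subsection{Our Contribution}

Throughout, $k\ge4$ is fixed and $n$ is large. The letters $C,C_0,C_1,C_2$ denote absolute constants. Constants implied by $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $k$.

\paragraph{Existence for every $k$.}
Our main result is that divisibility becomes the only obstruction once the size of the family passes a threshold that depends on $k$ alone.

\begin{thm}\label{thm:design}
There is an absolute constant $C$ such that for $k\ge4$, $n\ge n_0(k)$ and $N\ge C^kk!$, there exists a $k$-balanced family of $N$ permutations in $\Sy_n$ if and only if
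\[
r!\ \Big|\ N\binom nr\qquad\text{for all }2\le r\le k .
\]
\end{thm}

The conditions hold for every $n$ when $k!$ divides $N$.

\paragraph{A Waring theorem for profiles.}
Call a pattern \emph{reduced} if its last entry is not its largest. There are $d=k!-1$ reduced patterns of order at most $k$, and their counts form a vector $X(\pi)\in\ZZ^d$ that is affinely equivalent to the $k$-profile (Lemma~\ref{lem:basis}). Let $\mu$ and $\Sigma$ be the mean and covariance of $X$ under the uniform distribution on $\Sy_n$. The norm $\|x\|_*=(x^{\mathsf T}\Sigma^{-1}x)^{1/2}$ measures distance in standard deviations. We call $X(\pi_1)+\dots+X(\pi_N)$ an \emph{$N$-sum}.

\begin{thm}\label{thm:waring}
There is an absolute constant $C$ such that for $k\ge4$, $N\ge C^kk!$ and $n\ge n_0(k,N)$, every $y\in\ZZ^d$ with $\|y-N\mu\|_*\le C^{-k}N$ is an $N$-sum.
\end{thm}

The difficulty is that different combinations of pattern counts fluctuate at different powers of $n$ \cite{JNZ15,EZ20}, and all of them must be matched exactly with boundedly many permutations. We split the family into two parts.

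The first part (Section~\ref{sec:exact}) consists of random permutations into which we plant a few increasing blocks of length up to $\varepsilon\sqrt n$. Their profiles are polynomials in the block lengths, so the Hilbert--Kamke theorem shows that their sums contain a generalised arithmetic progression. The main step is to prove that this progression contains \emph{every} lattice point of a $\|\cdot\|_*$-ball whose radius does not depend on $n$. The Hilbert--Kamke problem has been used before to construct rational designs \cite{CXX19}.

The second part (Section~\ref{sec:approx}) only has to bring the target into that ball. For this we pass to the Gaussian limit and apply Brouwer's theorem, in the manner of Bondarenko, Radchenko and Viazovska \cite{BRV13}.

\paragraph{Lower bounds.}
The non-existence theorem of \cite{BLL23} is the first case of a Fisher-type inequality. Define the \emph{imbalance} of a family as the largest absolute difference between the two sides of \eqref{eq:balanced}.

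\begin{thm}\label{thm:fisher}
Let $n\ge k$ and $\ell=\lfloor k/2\rfloor$. Every $k$-balanced family has at least $\ell!$ members. A family with fewer members has imbalance $\Omega(n^{k-\ell})$, and a family with at most $(\ell-1)^2$ members has imbalance $\Omega(n^{k-1})$.
\end{thm}

So for large $n$ the least size of a $k$-balanced family lies between $(k!)^{1/2-o(1)}$ and $(k!)^{1+o(1)}$, where $o(1)$ refers to $k\to\infty$. We do not determine this exponent. For the Waring problem we do.

\begin{thm}\label{thm:sharp}
Suppose that for infinitely many $n$, every $y\in\ZZ^d$ with $\|y-N\mu\|_*\le1$ is an $N$-sum. Then $N\ge(k!)^{1-o(1)}$.
\end{thm}

\section{Preliminaries}

\subsection{Basic Observations on Pattern Statistics}

Let $\cF_r$ be the space of functions on $\Sy_n$ spanned by the counts $\#\tau$ with $\tau\in\Sy_r$. Double counting \cite{BLL23} gives
\begin{equation}\label{eq:down}
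\binom{n-r}{k-r}\#\tau=\sum_{\rho\in\Sy_k}\#\tau(\rho)\,\#\rho\qquad(\tau\in\Sy_r,\ r\le k\le n),
\end{equation}
so $\cF_r\subseteq\cF_k$. Grouping pairs of occurrences by their union gives
\begin{equation}\label{eq:product}
\#\sigma\cdot\#\tau=\sum_{|\rho|\le|\sigma|+|\tau|}c^\rho_{\sigma\tau}\,\#\rho ,
\end{equation}
where $|\rho|$ is the order of $\rho$ and the coefficients do not depend on $n$.

\begin{lemma}[reduced basis]\label{lem:basis}
For $1\le r\le n$, the constant $1$ and the counts of the reduced patterns of order at most $r$ form a basis of $\cF_r$.
\end{lemma}
\begin{proof}
There are $j!-(j-1)!$ reduced patterns of order $j$, so we have listed $r!$ functions, and it suffices to prove independence. Let $\tau^+\in\Sy_n$ be obtained from $\tau$ by appending fixed points. An occurrence that uses an appended point ends with its largest entry. Hence $\#\sigma(\tau^+)=\#\sigma(\tau)$ for reduced $\sigma$. Evaluating our functions at the identity and at the permutations $\tau^+$, for reduced $\tau$ of order at most $r$, gives a unitriangular matrix.
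\end{proof}

It follows that $\Sigma$ is non-singular, and that a family is $k$-balanced exactly when $\sum_iX(\pi_i)=N\mu$. The coordinates of $\mu$ are the numbers $\binom nr/r!$ with $2\le r\le k$. Thus the conditions of Theorem~\ref{thm:design} say precisely that $N\mu\in\ZZ^d$, and they are necessary.

For $\theta\in\RR^d$ put
\[
f_\theta=\ip{\theta}{X-\mu},\qquad \|\theta\|=(\E f_\theta^2)^{1/2}.
\]
The norms $\|\cdot\|$ and $\|\cdot\|_*$ are dual to each other. We write $e(x)=\exp(2\pi\mathrm{i}x)$.

\subsection{Kernels}

A \emph{configuration} is a tuple of points of $(0,1)^2$ with distinct abscissae and distinct ordinates. It induces a permutation, and $n$ independent uniform points induce a uniform element of $\Sy_n$. The configurations with a given ordering of the abscissae and a given ordering of the ordinates form a convex open set, which we call a \emph{cell}.

We use the Hoeffding decomposition \cite[Chapter 11]{Jan97}. Regard $a\in\RR^{\Sy_k}$ as a symmetric function of $k$ points, and define
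\[
a_j(z_1,\dots,z_j)=\int a(z_1,\dots,z_k)\,dz_{j+1}\cdots dz_k,\qquad
H_ja=\sum_{I\subseteq[j]}(-1)^{j-|I|}a_{|I|}(z_I).
\]
Then $a_j=\sum_{I\subseteq[j]}(H_{|I|}a)(z_I)$. The function $H_ja$ is symmetric and is a polynomial on each cell. For $j\ge1$ it is \emph{degenerate}: its integral in any one variable is zero. Let $\cH_j$ be the image of $H_j$. This space does not depend on $n$ and has dimension at most $k!$.

Write $f_\theta=\sum_{\tau\in\Sy_k}a(\tau)\#\tau$. The \emph{kernels} of $\theta$ are $h_j=\binom{n-j}{k-j}H_ja\in\cH_j$ for $1\le j\le k$, and we set $h_{k+1}=0$. On every configuration of $n$ points,
\begin{equation}\label{eq:hoeffding}
f_\theta=\sum_{j=1}^k\ \sum_{S\subseteq[n],\,|S|=j}h_j(z_S).
\end{equation}
This is the only such expansion with degenerate kernels, and its terms are orthogonal. Since all norms on $\cH_j$ are equivalent,
\begin{equation}\label{eq:norm}
\|\theta\|^2=\sum_{j=1}^k\binom nj\|h_j\|_2^2,\qquad
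\|\theta\|=\Theta\Big(\max_j n^{j/2}\|h_j\|_\infty\Big).
\end{equation}

We also allow a point to be repeated. Its copies are then regarded as an increasing block, obtained by spreading them along a short increasing segment and letting its length tend to zero. Kernels have limits under this operation because they are polynomials on cells. Both \eqref{eq:hoeffding} and degeneracy in the remaining variables persist in the limit.

\subsection{Frames}

\begin{definition}[frame]
A $j$-frame is a configuration $w=(z_i^0,z_i^1)_{i\le j}$ of $2j$ points. For a function $h$ of $j$ points, let
\[
D_wh=\sum_{\omega\in\{0,1\}^j}(-1)^{j-|\omega|}\,h(z_1^{\omega_1},\dots,z_j^{\omega_j}).
\]
For each reduced $\sigma\in\Sy_j$ fix a frame $w^\sigma$ in which the points $z_i^1$ form the pattern $\sigma$, and the points $z_i^0$ form an increasing sequence above and to the right of all of them.
\end{definition}

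The operator $D_w$ annihilates every function that omits a variable. If $h\in\cH_j$ and $D_wh=0$ for all $w$, then integrating over the points $z_i^0$ gives $h=0$. Hence some set of at most $k!$ frames makes $\max_w|D_wh|$ a norm on $\cH_j$. We call such a set \emph{norming}. The elements of $\cH_1$ are polynomials of mean zero, so a norming set of $1$-frames can be found inside any disc.

In the frame $w^\tau$, every choice $\omega\ne(1,\dots,1)$ gives a pattern that is not reduced. Therefore
\begin{equation}\label{eq:dual}
D_{w^\tau}(\#\sigma)=\mathbf 1[\sigma=\tau]\qquad\text{for reduced }\sigma,\tau\in\Sy_j .
\end{equation}
Consequently, adding $1$ to the coordinate $\theta_\sigma$, where $|\sigma|=j$, adds $\mathbf 1[\sigma=\tau]$ to $D_{w^\tau}h_j$ and does not change $h_l$ for $l>j$.

The next lemma uses the invariance of patterns under monotone changes of coordinates to compare consecutive kernels.

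\begin{lemma}[consecutive kernels]\label{lem:rigid}
For every $\theta$ and $1\le j\le k$,
\[
\|h_j\|_\infty=O\Big(n\|h_{j+1}\|_\infty+\sum_{\sigma\in\Sy_j\text{ reduced}}|D_{w^\sigma}h_j|\Big).
\]
For $j=1$ the sum is empty.
\end{lemma}
\begin{proof}
We have $\binom{n-j}{k-j}\le n\binom{n-j-1}{k-j-1}$ for $j<k$, and the maps $H_j$ are fixed linear maps on a finite-dimensional space. So it suffices to show that $H_ja=0$ whenever $H_{j+1}a=0$ and $D_{w^\sigma}H_ja=0$ for all reduced $\sigma\in\Sy_j$. Here $H_{k+1}=0$. Note that $D_wH_ja=D_wa_j$.

We first claim that $w\mapsto D_wa_j$ is constant on cells. This is clear for $j=k$, so let $j<k$. Take a smooth function $\psi$ on $[0,1]$ that vanishes at both ends, and let $\phi_\delta(x,y)=(x+\delta\psi(x),y)$. For small $\delta$ this map preserves patterns. Changing variables in the integral that defines $a_j$ gives
\[
\frac{d}{d\delta}\Big|_{\delta=0}a_j(\phi_\delta z_1,\dots,\phi_\delta z_j)
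=(k-j)\iint a_{j+1}\big(z_1,\dots,z_j,(x,y)\big)\,\psi'(x)\,dx\,dy .
\]
Apply $D_w$ in the variables $z_1,\dots,z_j$. Since $H_{j+1}a=0$, we have $D_wa_{j+1}(\,\cdot\,,(x,y))=D_wH_ja$, which does not depend on $(x,y)$. As $\int\psi'=0$, the right side becomes zero. The values of $\psi$ at the abscissae of $w$ are arbitrary, so all derivatives of $D_wa_j$ with respect to these abscissae vanish. The same holds for the ordinates, and the claim follows.

Fix a configuration $z^0$ of $j$ points in $(\frac12,1)^2$. For a configuration $z$ of $j$ points in $(0,\frac12)^2$, put $b(z)=D_{(z^0,z)}a_j$. By the claim, $b(z)$ depends only on the cell of $z$, and we extend $b$ to all configurations accordingly. On $(0,\frac12)^2$ the difference $b-a_j$ is a sum of functions that each omit a variable. So $D_wb=D_wa_j$ for frames in this square, and hence for all frames. Since $a_j$ is symmetric, we may replace $b$ by its symmetrisation, which is a function on $\Sy_j$.

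By Lemma~\ref{lem:basis} with $n=r=j$, we can write $b=c_0+\sum_\sigma c_\sigma\#\sigma$, summed over reduced patterns of order at most $j$. The operator $D_w$ annihilates the constant and the terms of order less than $j$. For $|\sigma|=j$, equation \eqref{eq:dual} gives $c_\sigma=D_{w^\sigma}b=0$. Thus $D_wH_ja=0$ for all $w$, and so $H_ja=0$.
\end{proof}

\section{Filling a Small Ball Exactly}\label{sec:exact}

In this section we prove the following.

\begin{proposition}[exact representation in a small ball]\label{prop:exact}
There are an integer $N_1\le C_1^kk!$ and a number $\eta>0$, both depending only on $k$, with the following property. For every large $n$ there is $y_0\in\ZZ^d$ with $\|y_0-N_1\mu\|_*\le C_1^kk!$, such that every $y\in\ZZ^d$ with $\|y-y_0\|_*\le\eta$ is an $N_1$-sum.
\end{proposition}

\subsection{Two Arithmetic Tools}

The first tool is a form of the Hilbert--Kamke theorem. We derive it from the known asymptotic formula in Appendix~\ref{app:hk}.

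\begin{lemma}[prescribing binomial sums]\label{lem:hk}
There are an integer $s\le C_0^k$ and $c=c(k)>0$ such that for every large integer $T$ there exist $b_1,\dots,b_k\in\ZZ$ with the following property. For all integers $u_i$ with $|u_i|\le cT^i$, there are $x_1,\dots,x_s\in\{0,\dots,T\}$ with
\[
\binom{x_1}{i}+\dots+\binom{x_s}{i}=b_i+u_i\qquad(1\le i\le k).
\]
\end{lemma}

The second is a version of the familiar duality between progressions and Bohr sets.

\begin{lemma}[progressions that contain a ball]\label{lem:cover}
Let $v_1,\dots,v_m\in\ZZ^d$, let $L_1,\dots,L_m$ be positive integers, and let $\Lambda\ge10m$ and $M>0$. Suppose that every $\theta\in\RR^d$ with
\begin{equation}\label{eq:bohr}
\dist(\ip{\theta}{v_i},\ZZ)\le\Lambda/L_i\qquad(1\le i\le m)
\end{equation}
satisfies $\|\theta-\lambda\|\le M$ for some $\lambda\in\ZZ^d$. Then every $y\in\ZZ^d$ with $\|y\|_*\le1/(2\pi M)$ equals $\sum_iu_iv_i$ for some integers $u_i$ with $|u_i|<L_i$.
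\end{lemma}
\begin{proof}
Let $\nu$ be the law of $\sum_iu_iv_i$, where the $u_i$ are independent and uniform in $\{0,\dots,L_i-1\}$. Put $g=\sqrt\nu$. By Parseval's identity, $|\widehat g|^2$ is a probability density on $\RR^d/\ZZ^d$. If $\theta$ has this density, then
\[
\Delta(x):=\|g-g(\cdot+x)\|_2^2=\E\,|1-e(\ip{\theta}{x})|^2\qquad(x\in\ZZ^d).
\]
Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we have $\Delta(rv_i)\le2r/L_i$ for integers $r\ge0$. Let $R=\lceil L_i/\Lambda\rceil$. The average of $\Delta(rv_i)$ over $0\le r<R$ is then at most $2/\Lambda$.

If $\theta$ violates the $i$th condition in \eqref{eq:bohr}, summing a geometric series shows that the average of $e(r\ip{\theta}{v_i})$ over $0\le r<R$ has modulus at most $\frac12$. The average of $|1-e(r\ip{\theta}{v_i})|^2$ is then at least $1$. So each condition fails with probability at most $2/\Lambda$, and \eqref{eq:bohr} holds with probability at least $\frac45$.

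When \eqref{eq:bohr} holds, $|1-e(\ip{\theta}{y})|\le2\pi M\|y\|_*\le1$. Hence $\Delta(y)\le1+\frac45<2$. The supports of $g$ and $g(\cdot+y)$ must therefore meet, so $y$ is a difference of two points in the support of $\nu$.
\end{proof}

\subsection{Planting Blocks in a Random Permutation}

Let $\cW$ be any set of at most $2k\cdot k!$ frames, each of order $j(w)\in[k]$. Let $s$ and $c$ be as in Lemma~\ref{lem:hk}, and put $N_1=s\sum_{w\in\cW}2^{j(w)}$. For $\theta\in\RR^d$ write
\[
E_j=\sum_{l>j}n^{(l-j)/2}\|h_l\|_\infty .
\]

\begin{lemma}[a progression of sums]\label{lem:blocks}
There is $\varepsilon>0$ such that for large $n$ and $T=\lfloor\varepsilon\sqrt n\rfloor$, there exist vectors $y_0\in\ZZ^d$ and $v_{w,i}\in\ZZ^d$, for $w\in\cW$ and $i\in[k]$, with the following properties.
\begin{enumerate}
\item[(a)] The vector $y_0+\sum_{w,i}u_{w,i}v_{w,i}$ is an $N_1$-sum for all integers $u_{w,i}$ with $|u_{w,i}|\le cT^i$.
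\item[(b)] Both $N_1$ and $\|y_0-N_1\mu\|_*$ are at most $C_1^kk!$.
\item[(c)] We have $\|v_{w,i}\|_*=O(n^{-1/2})$. If $w$ is a $j$-frame, then for every $\theta$,
\[
\ip{\theta}{v_{w,1}}=D_wh_j+O(E_j),\qquad \ip{\theta}{v_{w,j}}=j!\,D_wh_j+O(E_j).
\]
\end{enumerate}
The number $\varepsilon$ and the implied constants depend on $k$ but not on $\cW$.
\end{lemma}
\begin{proof}
For each $j$-frame $w\in\cW$, independently, choose a set $R_w$ of $n-jT$ independent uniform points. For $t\in\{0,\dots,T\}^j$, let $\pi_w(t)\in\Sy_n$ be induced by $R_w$ together with $t_i$ copies of $z_i^1$ and $T-t_i$ copies of $z_i^0$, for each $i\le j$. Sort the terms of \eqref{eq:hoeffding} by the vector $\alpha=(\alpha_i^0,\alpha_i^1)_{i\le j}$ that records how many copies of each frame point they use. This gives
\begin{equation}\label{eq:poly}
f_\theta(\pi_w(t))=\sum_{l=1}^k\sum_{|\alpha|\le l}U_{w,\alpha}(h_l)\prod_{i=1}^j\binom{T-t_i}{\alpha_i^0}\binom{t_i}{\alpha_i^1},
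\qquad
U_{w,\alpha}(h_l)=\sum_{\substack{B\subseteq R_w\\|B|=l-|\alpha|}}h_l(z^\alpha,B),
\end{equation}
where $z^\alpha$ lists the frame points with multiplicities $\alpha$. In particular, $X(\pi_w(t))$ is a polynomial in $t$ of degree at most $k$.

\emph{Choosing the random points.} By degeneracy, $\E\,U_{w,\alpha}(h)^2\le n^{l-|\alpha|}\|h\|_\infty^2$ for $h\in\cH_l$. Apply Markov's inequality to a basis of each $\cH_l$. For a suitable $K=K(k)$, with probability at least $\frac34$,
\begin{equation}\label{eq:background}
|U_{w,\alpha}(h)|\le Kn^{(l-|\alpha|)/2}\|h\|_\infty\qquad\text{for all }w,\ l,\ \alpha\text{ and }h\in\cH_l .
\end{equation}
Define $\xi_w\in\RR^d$ by letting $\ip{\theta}{\xi_w}$ be the sum of the terms of \eqref{eq:poly} with $\alpha=0$. This sum has mean zero and, by \eqref{eq:norm}, variance at most $\|\theta\|^2$. So the vectors $\xi_w$ are independent and centred, with $\E\|\xi_w\|_*^2\le d$. Hence, with probability at least $\frac34$,
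\begin{equation}\label{eq:bias}
\Big\|\sum_w2^{j(w)}s\,\xi_w\Big\|_*\le2^{k+1}s\sqrt{d\,|\cW|}.
\end{equation}
Fix sets $R_w$ that satisfy \eqref{eq:background} and \eqref{eq:bias}. By \eqref{eq:norm} and \eqref{eq:background}, the terms of \eqref{eq:poly} with $\alpha\ne0$ add up to $O(\varepsilon\|\theta\|)$ when $\varepsilon\le1$. We choose $\varepsilon=\varepsilon(k)$ so small that
\begin{equation}\label{eq:near}
\|X(\pi_w(t))-\mu-\xi_w\|_*\le1\qquad\text{for all }w\text{ and }t .
\end{equation}

\emph{Proof of (a) and (b).} For $\omega\in\{0,1\}^j$, restrict to the line $t=x\omega$ and write
\[
X(\pi_w(x\omega))=X(\pi_w(0))+\sum_{i=1}^k\binom xi v_{w,\omega,i},\qquad
v_{w,i}=\sum_\omega(-1)^{j-|\omega|}v_{w,\omega,i}.
\]
The coefficients are finite differences of integer vectors, so they lie in $\ZZ^d$. For each pair $(w,\omega)$, apply Lemma~\ref{lem:hk} with $u_i=(-1)^{j-|\omega|}u_{w,i}$, and take the $s$ permutations $\pi_w(x_1\omega),\dots,\pi_w(x_s\omega)$. Altogether these are $N_1$ permutations. Their sum is $y_0+\sum_{w,i}u_{w,i}v_{w,i}$, where $y_0$ is the sum obtained when all $u_{w,i}$ vanish. This proves (a). We have $N_1\le2^ks|\cW|$, and (b) follows from \eqref{eq:bias} and \eqref{eq:near}.

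\emph{Proof of (c).} Consider the polynomial
\[
q(x)=\sum_\omega(-1)^{j-|\omega|}f_\theta(\pi_w(x\omega))=\sum_{i=1}^k\binom xi\ip{\theta}{v_{w,i}} .
\]
The alternating sum sends a monomial $t^\gamma$ to $x^{|\gamma|}$ if it is divisible by $t_1\cdots t_j$, and to zero otherwise. By \eqref{eq:background} and $T\le\sqrt n$, the kernel $h_l$ contributes $O(n^{(l-|\gamma|)/2}\|h_l\|_\infty)$ to the coefficient of $t^\gamma$ in \eqref{eq:poly}, and it contributes nothing if $l<|\gamma|$. Thus the kernels with $l<j$ do not affect $q$. The kernel $h_j$ affects it only through the monomial $t_1\cdots t_j$. That monomial comes from the terms that use one point of each pair $z_i^0,z_i^1$, and the coefficient they give it is $D_wh_j$.

It follows that all coefficients of $q(x)-(D_wh_j)x^j$ are $O(E_j)$. Taking the first and the $j$th finite differences at $0$ gives the two formulas in (c). Finally, by \eqref{eq:norm} all coefficients of $q$ are $O(n^{-j/2}\|\theta\|)$, which gives the bound on $\|v_{w,i}\|_*$.
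\end{proof}

\subsection{The Progression Has No Holes}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
For each $2\le j\le k$, let $\cW$ contain the frames $w^\sigma$ for all reduced $\sigma\in\Sy_j$, and a norming set of $j$-frames. Let it also contain a norming set of $1$-frames inside a small disc, whose radius we choose at the end. Then $|\cW|\le2k\cdot k!$.

We apply Lemma~\ref{lem:cover} to the vectors $v_{w,i}$ of Lemma~\ref{lem:blocks}, with $L_{w,i}=\lfloor cT^i\rfloor$ and $\Lambda=20k^2k!$. In view of Lemma~\ref{lem:blocks}(a,b), it is enough to show that every $\theta$ satisfying \eqref{eq:bohr} can be translated by an integer vector so that $\|\theta\|=O(1)$. Condition \eqref{eq:bohr} is invariant under such translations, and it gives
\begin{equation}\label{eq:almost}
\dist(\ip{\theta}{v_{w,i}},\ZZ)=O(n^{-i/2})\qquad(w\in\cW,\ i\in[k]).
\end{equation}
We arrange that $\|h_j\|_\infty=O(n^{-j/2})$ for $j=k,k-1,\dots,1$ in turn. By \eqref{eq:norm} this will complete the proof.

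Let $j\ge2$, and suppose that the bound holds for all larger indices. Then $E_j=O(n^{-j/2})$. By Lemma~\ref{lem:blocks}(c) and \eqref{eq:almost} with $i=1$, each number $D_{w^\sigma}h_j$ is within $O(n^{-1/2})$ of an integer $m_\sigma$. Subtract $m_\sigma$ from $\theta_\sigma$ for each reduced $\sigma\in\Sy_j$. By the remark after \eqref{eq:dual}, the higher kernels are unchanged, and now $D_{w^\sigma}h_j=O(n^{-1/2})$. Lemma~\ref{lem:rigid} gives
\[
\|h_j\|_\infty=O\big(n\cdot n^{-(j+1)/2}+n^{-1/2}\big)=O(n^{-1/2}).
\]
So for large $n$, the integer nearest to $\ip{\theta}{v_{w,j}}$ is $0$ for every $j$-frame $w\in\cW$. Now \eqref{eq:almost} with $i=j$ and Lemma~\ref{lem:blocks}(c) give $D_wh_j=O(n^{-j/2})$. These frames include a norming set, so $\|h_j\|_\infty=O(n^{-j/2})$.

It remains to treat $j=1$. We know that $\|h_2\|_\infty=O(1/n)$, so Lemma~\ref{lem:rigid} gives $\|h_1\|_\infty\le M_0$ for a constant $M_0$. None of the constants so far depends on the $1$-frames. We may therefore choose the disc so small that every $h\in\cH_1$ with $\|h\|_\infty\le M_0$ varies by at most $\frac14$ on it. For each $1$-frame $w\in\cW$ we then have $|\ip{\theta}{v_{w,1}}|\le\frac14+O(n^{-1/2})$, so the nearest integer is again $0$. As before, \eqref{eq:almost} gives $D_wh_1=O(n^{-1/2})$, and hence $\|h_1\|_\infty=O(n^{-1/2})$.
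\end{proof}

We record a by-product for use in Section~\ref{sec:lower}.

\begin{lemma}[short lattice vectors]\label{lem:short}
For large $n$, the lattice $\ZZ^d$ contains $d$ linearly independent vectors $v$ with $\|v\|_*=O(n^{-1/2})$.
\end{lemma}
\begin{proof}
Take $\cW$ as above. If $\theta$ is orthogonal to all the vectors $v_{w,i}$, then Lemma~\ref{lem:blocks}(c) gives $h_k=0,\ h_{k-1}=0,\ \dots,\ h_1=0$ in turn, so $\theta=0$. Hence these vectors span $\RR^d$.
\end{proof}

\section{Covering a Large Ball Approximately}\label{sec:approx}

\begin{proposition}[approximate representation in a large ball]\label{prop:approx}
Let $N\ge C_2^kk!$, let $\eta>0$ and let $n\ge n_0(k,N,\eta)$. Then every $y\in\RR^d$ with $\|y-N\mu\|_*\le C_2^{-k}N$ is within $\|\cdot\|_*$-distance $\eta$ of an $N$-sum.
\end{proposition}

\subsection{The Gaussian Problem}

Let $I_j(g)$ be the $j$-fold Wiener--It\^o integral of a symmetric square-integrable function $g$, with respect to white noise on the unit square. We use the following facts \cite{Jan97}. Integrals of different orders are orthogonal, and $\E I_j(g)^2=j!\|g\|_2^2$. Any sum $P$ of integrals of order at most $k$ satisfies the hypercontractive inequality $\E P^4\le9^k(\E P^2)^2$. We write $|\cdot|$ for the Euclidean norm.

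The next proof combines the degree argument of \cite{BRV13} with the small-ball method of Koltchinskii and Mendelson \cite{KM15}.

\begin{lemma}[sums from the support of a Wiener chaos]\label{lem:gauss}
Let $Y$ be a random vector in $\RR^d$ with identity covariance, whose coordinates are sums of Wiener--It\^o integrals of orders $1,\dots,k$. If $N\ge C_2^kk!$, then every $y\in\RR^d$ with $|y|\le C_2^{-k}N$ is a sum of $N$ points in the support of $Y$.
\end{lemma}
\begin{proof}
Let $W,W'$ be independent white noises, and let $\Gamma(t)$ be the vector $Y$ computed from the white noise $W\cos t+W'\sin t$. Regard $(W,W')$ as one white noise on two copies of the square. A kernel $g$ is then replaced by $g$ multiplied by $\cos t$ for each variable in the first copy, and by $\sin t$ for each variable in the second. Thus $\Gamma$ is a random trigonometric polynomial of degree at most $k$, and each $\Gamma(t)$ has the law of $Y$. Considering rational $t$, we see that almost surely the whole curve lies in the support of $Y$.

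Fix a unit vector $\theta$ and write
\[
p(t)=\ip{\theta}{\Gamma(t)}=A_0+\sum_{r=1}^k(A_r\cos rt+B_r\sin rt).
\]
Differentiation at $t=0$ multiplies the squared norm of a kernel of order $j$ by $j$. So $\E p'(0)^2\ge1$. Hypercontractivity and the Paley--Zygmund inequality show that $|p'(0)|\ge\frac12$ with probability at least $\frac9{16}9^{-k}$. Averaging the identity $\E p(t)^2=1$ over $t$ gives $\E\sum_{r\ge1}(A_r^2+B_r^2)\le2$. Call the curve \emph{$\theta$-good} if
\[
|p'(0)|\ge\tfrac12\qquad\text{and}\qquad |A_r|,|B_r|\le3^{k+1}\quad(1\le r\le k).
\]
By Markov's inequality, this happens with probability at least $\delta=\frac149^{-k}$.

Take independent copies $\Gamma_1,\dots,\Gamma_N$. Whether a given curve is $\theta$-good is decided by the signs of $4k+2$ affine functions of $\theta$. An arrangement of $m\ge d$ hyperplanes in $\RR^d$ has at most $(2em/d)^d$ faces. So as $\theta$ varies, the $\theta$-good curves form at most $(60kN/d)^d$ different subsets of any $2N$ curves. By the Vapnik--Chervonenkis inequality \cite{VC71}, except with probability
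\[
4\,(60kN/d)^d\exp(-N\delta^2/32),
\]
at least $\delta N/2$ of the curves are $\theta$-good for every unit vector $\theta$ simultaneously. This probability is below $\frac12$ if $C_2$ is large. Also, $|\sum_i\Gamma_i(0)|\le2\sqrt{Nd}$ with probability at least $\frac34$. Fix curves that have both properties and lie in the support of $Y$.

For $|\theta|\le1$, put $p_i(t)=\ip{\theta}{\Gamma_i(t)}$, $M_i=\max_t|p_i''(t)|$ and $t_i(\theta)=p_i'(0)/(1+M_i)$. The number $t_i(\theta)$ depends continuously on $\theta$, and Taylor's theorem gives
\[
p_i(t_i(\theta))-p_i(0)\ge\frac{p_i'(0)^2}{2(1+M_i)}\ge0 .
\]
For a $\theta$-good curve, $M_i\le2k^33^{k+1}$, so this gain is at least $\kappa=1/(8+16k^33^{k+1})$. The continuous map $\Phi(\theta)=\sum_i\Gamma_i(t_i(\theta))-y$ therefore satisfies
\[
\ip{\theta}{\Phi(\theta)}\ge\tfrac12\kappa\delta N-2\sqrt{Nd}-C_2^{-k}N>0\qquad(|\theta|=1),
\]
provided $C_2$ is large enough. By Brouwer's theorem, $\Phi$ has a zero in the unit ball. This zero gives the required representation of $y$.
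\end{proof}

\subsection{Back to Permutations}

We use the theorem of Dynkin and Mandelbaum \cite{DM83}. It states that if $g_1,\dots,g_k$ are fixed symmetric, degenerate and square-integrable functions of $1,\dots,k$ points, and $z_1,\dots,z_n$ are independent and uniform, then
\[
\sum_{j=1}^kn^{-j/2}\sum_{|S|=j}g_j(z_S)\ \longrightarrow\ \sum_{j=1}^k\frac{I_j(g_j)}{j!}
\]
in distribution. By linearity, the convergence holds jointly for finitely many such sums.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Suppose that there are counterexamples $y_n$ for infinitely many $n$. For each such $n$, choose a basis $\theta^1,\dots,\theta^d$ that is orthonormal for $\|\cdot\|$, and put $J_nx=(\ip{\theta^r}{x})_{r\le d}$. Then $|J_nx|=\|x\|_*$.

By \eqref{eq:norm}, the rescaled kernels $n^{j/2}h_j$ of the vectors $\theta^r$ are bounded in the finite-dimensional spaces $\cH_j$. Pass to a subsequence along which they all converge, and along which $J_n(y_n-N\mu)$ converges to some $y$. Replacing the rescaled kernels by their limits changes \eqref{eq:hoeffding} by $o(1)$ in $L^2$. Hence, for uniform $\pi\in\Sy_n$, the vector $J_n(X(\pi)-\mu)$ converges in distribution to a vector $Y$ of sums of Wiener--It\^o integrals. Since $\binom njn^{-j}\to1/j!$, the covariance of $Y$ is the identity.

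By Lemma~\ref{lem:gauss}, $y=x_1+\dots+x_N$ with every $x_i$ in the support of $Y$. For large $n$ in the subsequence, $J_n(X(\pi)-\mu)$ has positive probability of lying within $\eta/(2N)$ of $x_i$. Choose such a permutation $\pi_i$ for each $i$. Then $\|\sum_iX(\pi_i)-y_n\|_*\le\eta/2+o(1)$, a contradiction.
\end{proof}

\subsection{Existence of Balanced Families}

\begin{proof}[Proof of Theorem~\ref{thm:waring}]
Take $N_1,\eta$ and $y_0$ from Proposition~\ref{prop:exact}, and put $N_2=N-N_1$. If $C$ is large enough, then $N_2\ge N/2\ge C_2^kk!$ and
\[
\|y-y_0-N_2\mu\|_*\le C^{-k}N+C_1^kk!\le C_2^{-k}N_2 .
\]
By Proposition~\ref{prop:approx}, some $N_2$-sum $y_2$ is within $\eta$ of $y-y_0$. The integer vector $y-y_2$ is then within $\eta$ of $y_0$, so it is an $N_1$-sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
We saw after Lemma~\ref{lem:basis} that the divisibility conditions are necessary and are equivalent to $N\mu\in\ZZ^d$. Suppose that they hold. Take $C$ to be an integer, put $N_0=C^kk!$, and write $N=aN_0+N'$ with $a\ge0$ and $N_0\le N'<2N_0$. Both $N_0\mu$ and $N'\mu$ are integer vectors. Theorem~\ref{thm:waring} gives $k$-balanced families of sizes $N_0$ and $N'$, and we join $a$ copies of the first to the second. Only sizes below $2N_0$ are used, so the threshold for $n$ depends on $k$ alone.
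\end{proof}

\section{Lower Bounds on the Size of the Family}\label{sec:lower}

\subsection{A Fisher-Type Inequality}

We adapt the classical argument for lower bounds on designs of even strength (see \cite{RW75} for block designs).

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
In this proof the maps $H_j$ are taken on $\RR^{\Sy_\ell}$. Fix $1\le r\le\ell$, and let $V_r$ be a complement to $\bigcap_{j=0}^r\ker H_j$. Then $\dim V_\ell=\ell!$. The map $H_1$ has rank $(\ell-1)^2$ \cite{JNZ15} and annihilates constants, so $\dim V_1=(\ell-1)^2+1$.

Suppose that $N<\dim V_r$. Then there is a unit vector $a\in V_r$ such that $g=\sum_{\tau\in\Sy_\ell}a(\tau)\#\tau$ vanishes on all members of the family. Under the uniform distribution on $\Sy_n$,
\[
\E g^2=\sum_{j=0}^\ell\binom nj\binom{n-j}{\ell-j}^2\|H_ja\|_2^2 ,
\]
which is positive and is $\Omega(n^{2\ell-r})$. By \eqref{eq:down} and \eqref{eq:product}, $g^2=\sum_{\rho\in\Sy_k}b_\rho\#\rho$ with $b_\rho=O(n^{2\ell-k})$. The average of $g^2$ over the family is zero. Hence the imbalance is at least $\E g^2/\sum_\rho|b_\rho|$, which is positive and is $\Omega(n^{k-r})$. The cases $r=\ell$ and $r=1$ give the theorem.
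\end{proof}

\subsection{Optimality in the Waring Problem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\ell\ge2$ and $j\ell\le k$. Consider the $L=(\ell-1)!$ patterns of order $\ell$ whose last entry is the smallest. In a direct sum of permutations, an occurrence of such a pattern lies inside one summand. By taking direct sums of copies of these patterns and of fixed points, we see that for large $n$ their counts attain every value in $\{0,\dots,j\}^L$.

Let $P_1,\dots,P_m$ be the monomials of degree $j$ in these counts, so that $m=\binom{L+j-1}{j}\ge L^j/j!$. The functions $1,P_1,\dots,P_m$ are linearly independent, and they lie in $\cF_k$ by \eqref{eq:product}. By Lemma~\ref{lem:basis}, there is a surjective affine map $A\colon\RR^d\to\RR^m$ with
\[
A\Big(\sum_{i=1}^NX(\pi_i)\Big)=\Big(\sum_{i=1}^NP_r(\pi_i)\Big)_{r\le m}.
\]
The right side consists of $m$ fixed polynomials in $NL$ pattern counts. Suppose that $NL<m$. Then these polynomials satisfy a non-zero polynomial relation $Q$ that does not depend on $n$. So $Q\circ A$ is a non-zero polynomial of degree at most $\deg Q$ that vanishes on every $N$-sum.

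Let $v_1,\dots,v_d$ be the vectors of Lemma~\ref{lem:short}. Some integer combination $y_1$ of them is within $O(n^{-1/2})$ of $N\mu$. For large $n$, the whole grid $\{y_1+\sum_ru_rv_r:u_r\in\{0,\dots,\deg Q\}\}$ is within distance $1$ of $N\mu$. The polynomial $Q\circ A$ cannot vanish on this grid, contrary to the hypothesis. Therefore
\[
N\ge\frac mL\ge\frac{((\ell-1)!)^{j-1}}{j!}.
\]
For $j=\lceil\log k\rceil$ and $\ell=\lfloor k/j\rfloor$, the logarithm of the right side is $(1-o(1))k\log k$.
\end{proof}

\section{Discussion}

Although a single permutation cannot be $4$-balanced, boundedly many permutations can be $k$-balanced for any $k$, subject only to divisibility. We close with the questions that our argument leaves open.

\paragraph{What is the least size?}
The upper bound $C^kk!$ is the square of the lower bound $\lfloor k/2\rfloor!$, up to a factor exponential in $k$. By Theorem~\ref{thm:sharp}, a family of size $(k!)^{1-c}$, for a fixed $c>0$, cannot come from a method that treats all nearby targets alike. It would have to use special properties of the uniform profile. The exact answer is open even for $k=4$.

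\paragraph{How large must $n$ be?}
The proof of Proposition~\ref{prop:approx} uses compactness and gives no explicit value of $n_0(k)$. Does Theorem~\ref{thm:design} already hold when $n$ is polynomial in $k$?

\paragraph{What can one permutation do?}
Take the direct sum of the members of a $k$-balanced family of bounded size. In this permutation all sum-indecomposable patterns of order $k$ occur equally often, with density bounded away from zero as $n$ grows. These patterns make up all but a vanishing fraction of $\Sy_k$ as $k\to\infty$. Their common density is less than $1/k!$, however. So the question of \cite{BLL23}, of how many patterns can have density exactly $1/k!$ at once, remains open.

\appendix
\section{Proof of Lemma~\ref{lem:hk}}\label{app:hk}

We use the asymptotic formula in the Hilbert--Kamke problem, as stated in \cite[Theorem 1.1]{Woo22}. In our range of $s$ it is classical, and sharper bounds on $s$ than the one below are due to Arkhipov \cite{Ark85}. Let $s\ge k^2+k$, let $m_1,\dots,m_k$ be large positive integers, and put $P=\max_im_i^{1/i}$. The number of solutions of
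\begin{equation}\label{eq:hk}
x_1^i+\dots+x_s^i=m_i\qquad(1\le i\le k)
\end{equation}
in non-negative integers is $(\mathfrak J\mathfrak S+o(1))P^{s-k(k+1)/2}$. Here $\mathfrak J=\varrho(m_1/P,\dots,m_k/P^k)$, where $\varrho$ is the continuous density of $\sum_{r\le s}(U_r,U_r^2,\dots,U_r^k)$ for independent uniform $U_r\in[0,1]$. The singular series is
\[
\mathfrak S=\sum_{\alpha\in(\mathbb Q/\ZZ)^k}S(\alpha)^s\,e(-\ip{\alpha}{m}),
\]
where $S(\alpha)$ is the mean over a period of $e(F_\alpha(x))$, with $F_\alpha(x)=\alpha_1x+\dots+\alpha_kx^k$. We also use the bound $|S(\alpha)|\le B^kq^{-1/k}$, where $q$ is the order of $\alpha$ and $B$ is an absolute constant \cite{Che77}, \cite[Chapter 2]{ACK04}.

\paragraph{The singular integral.}
The first marginal of $\varrho$ is positive at $1$, so there is $\beta\in\RR^k$ with $\beta_1=1$ and $\varrho(\beta)>0$. This point is interior to the support, so $0<\beta_i<1$ for $i\ge2$. Put $b_i=\lfloor\beta_i(T/2)^i/i!\rfloor$. Write $x^i=\sum_{l=1}^ia_{il}\binom xl$, where the $a_{il}$ are integers and $a_{ii}=i!$. The system in Lemma~\ref{lem:hk} is equivalent to \eqref{eq:hk} with
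\[
m_i=\sum_{l=1}^ia_{il}(b_l+u_l)=(\beta_i+O(c)+o(1))(T/2)^i .
\]
If $c$ is small and $T$ is large, then $P=m_1\le T$ and $\mathfrak J\ge\varrho(\beta)/2$. Every solution has $x_r\le m_1\le T$.

\paragraph{The singular series.}
Write $F_\alpha=\sum_{l=1}^k\gamma_l\binom xl$, so that $\ip{\alpha}{m}=\sum_l\gamma_l(b_l+u_l)$. If all $\gamma_l$ are integers, the corresponding term of $\mathfrak S$ equals $1$. This includes $\alpha=0$.

Otherwise, let $j$ be the largest index with $\gamma_j\notin\ZZ$, and choose an integer $h$ with $\dist(h\gamma_j,\ZZ)\ge\frac13$. The $j$-fold difference of $F_\alpha$ with steps $h,1,\dots,1$ is congruent to $h\gamma_j$ modulo $1$. Write $S(\alpha)=|S(\alpha)|\zeta$ with $|\zeta|=1$. The mean of $|\bar\zeta e(F_\alpha(x))-1|^2$ is $2-2|S(\alpha)|$. The number $e(h\gamma_j)$ is a product of $2^j$ translates of $\bar\zeta e(F_\alpha)$ or of its conjugate. By the triangle and Cauchy--Schwarz inequalities,
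\[
\sqrt3\le|e(h\gamma_j)-1|\le2^j\sqrt{2-2|S(\alpha)|}.
\]
Hence $|S(\alpha)|\le1-4^{-k}$. There are at most $q^k$ points $\alpha$ of order $q$. With $s_0=k(k+2)$, the terms of this second kind therefore have total modulus at most
\[
(1-4^{-k})^{s-s_0}\sum_{q\ge1}q^k\big(B^kq^{-1/k}\big)^{s_0}\le2B^{ks_0}(1-4^{-k})^{s-s_0}.
\]
This is at most $\frac12$ when $s$ is a large enough absolute multiple of $k^34^k$. Then $s\le C_0^k$ and $\mathfrak S\ge\frac12$, so \eqref{eq:hk} has a solution for all large $T$. \qed

\end{document}
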